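\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Incidence matrices of sandwiched singularities]{On the incidence matrices of sandwiched singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32S55, 32S25, 57R17}
\keywords{Sandwiched singularities, smoothings, Milnor fibers, intersection forms, Stein fillings}

\begin{abstract}
The smoothings of a sandwiched surface singularity come from \emph{picture deformations} of a plane curve, and each of these has an \emph{incidence matrix}. N\'emethi and Popescu-Pampu proved that the Milnor fiber, with a marking of its boundary, determines this matrix up to the order of its columns. We give a short homological proof of their theorem, which needs no cap and no computation of framings. It provides a formula: the number of columns equal to a given vector is the number of relative homology classes of the Milnor fiber with a prescribed boundary and a prescribed square. In particular, the theorem holds for homotopy equivalences as well as for diffeomorphisms.
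\end{abstract}

\maketitle

\section{Introduction}

N\'emethi and Popescu-Pampu showed in \cite{NPP10a} that the smoothing components of a cyclic quotient singularity can be told apart by their Milnor fibers, considered relative to the boundary. In \cite{NPP10b} they turned to the larger class of \emph{sandwiched} singularities, the normal surface singularities which admit a birational morphism to a smooth surface.

By the work of de Jong and van Straten \cite{JS98}, such a singularity is described by a plane curve germ $C$ with a positive integer $l_i$ on each of its $r$ branches. Its smoothings come from deformations of $C$ into curves with ordinary multiple points, which carry finitely many distinguished points. The multiplicities of the branches at these points form the \emph{incidence matrix}. Each branch also singles out a piece of the plumbing structure on the boundary of the singularity, and this assignment is the \emph{marking}.

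The main result of \cite{NPP10b} (Theorems 4.3.3 and 4.3.4 there) is that \emph{the Milnor fiber and the marking determine the incidence matrix}. Its proof, inspired by Lisca \cite{L08}, closes the Milnor fiber with a cap. One doubles a ball, computes from $\delta$-invariants the self-intersections of some singular spheres in the blown-up double, and deduces a handle decomposition of the cap. Further blow-ups and plumbing calculus identify the framed link along which the cap is attached. Plamenevskaya and Starkston extended the theorem to Stein fillings built from disc arrangements, and to homeomorphisms \cite[Section 6]{PS23}, \cite[Section 5]{PS25}. They use the same cap, and we know of no earlier proof without it.

The purpose of this paper is to show that \emph{a single exact sequence replaces this construction}. Let $W$ be the Milnor fiber, and let $f_i\in H_1(\partial W)$ be the class of a fiber of the $i$-th marked piece. We prove that a non-negative vector $v\in\Z^r$ occurs as a column exactly as many times as there are classes $a\in H_2(W,\partial W)$ with
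$$\partial a=\sum_i v_if_i, \qquad a^2=q(v)-1,$$
where $q$ is an explicit quadratic form attached to the marked resolution graph (Theorem \ref{formula}). The theorem of \cite{NPP10b} follows at once (Theorem \ref{distinct}), and so does its application to Stein fillings (Theorem \ref{stein}). No map has to be extended over a larger manifold. This is why framings play no role, and why only the homology classes $f_i$ matter.

We keep from \cite{NPP10b} the idea of reading the columns from the classes of square $-1$ in a diagonal lattice. The exact sequence is the familiar topological form of the gluing of lattices of Nikulin \cite{Ni80}; discriminant forms were applied to smoothings by Looijenga and Wahl \cite{LW86}. The passage in the opposite direction, from the incidence matrix to the homology and the intersection form of $W$, is due to de Jong and van Straten \cite[Sections 5.1 and 5.2]{JS98}.

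\subsection{Conventions and notations}

Manifolds are compact and oriented, and complex manifolds carry their complex orientation. Homology has integral coefficients unless otherwise indicated. Intersection numbers are written $a\cdot b$, and $a^2:=a\cdot a$.

\section{Generalities}

This section collects standard topological facts.

\subsection{Cutting along a rational homology sphere}

Let $M$ be a rational homology $3$-sphere which is a boundary component of a $4$-manifold $V$. Every $a\in H_2(V,M)$ has a unique rational lift $\bar a\in H_2(V;\Q)$. We put $a\cdot b:=\bar a\cdot\bar b\in\Q$.

Suppose now that $M$ lies in the interior of a $4$-manifold $Z$ and cuts it in two parts, $Z=V\cup_M Y$. For $y\in H_2(Z)$, let $(y_V,y_Y)$ be its image in $H_2(Z,M)=H_2(V,M)\oplus H_2(Y,M)$.

\begin{lemma}\label{cut}
The map $y\mapsto(y_V,y_Y)$ is a bijection from $H_2(Z)$ onto the set of pairs $(a,u)$ such that $\partial a+\partial u=0$ in $H_1(M)$. Moreover, $y^2=y_V^2+y_Y^2$.
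\end{lemma}

\begin{proof}
As $H_2(M)=0$, the first assertion is the exactness of
$$0\longrightarrow H_2(Z)\longrightarrow H_2(Z,M)\stackrel{\partial}{\longrightarrow}H_1(M).$$
The same sequence over $\Q$ shows that $y=\bar y_V+\bar y_Y$. The two summands are represented by disjoint cycles, so they are orthogonal.
\end{proof}

\subsection{The boundary of a rational singularity}\label{boundary}

Let $(X,o)$ be a rational surface singularity. Denote by $N$ the minimal resolution of a Milnor representative, and put $M:=\partial N$. The manifold $N$ is a plumbing of disc bundles over the components of the exceptional divisor $E$, which is a tree of spheres. Hence $H_1(N)=0$, and these components form a basis of $H_2(N)$. Their intersection matrix $Q$ is negative definite, so $M$ is a rational homology sphere.

The dual basis of $H_2(N,M)=\operatorname{Hom}(H_2(N),\Z)$ consists of the classes $F^*$ of normal discs to the components $F$ of $E$. Therefore
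\begin{equation}\label{dual}
F^*\cdot G^*=(Q^{-1})_{FG}.
\end{equation}

The manifold $M$ is divided by tori into \emph{pieces}, one for each $F$. The piece of $F$ is fibered by the boundaries of the normal discs to $F$. The tori and the unoriented fibrations form the \emph{plumbing structure}, which together with the orientation of $M$ determines $Q$. Every orientation-preserving diffeomorphism between two such boundaries is isotopic to one which respects the plumbing structures (\cite{N81}, \cite[Theorems 9.1 and 9.7]{PP07}). We need this last fact only to give a meaning to Definition \ref{marking}.

Finally, a smoothing of $(X,o)$ is differentiably trivial along the boundary of a Milnor representative. This identifies the boundary of its Milnor fiber with $M$, canonically up to isotopy.

\section{Sandwiched singularities and their smoothings,\\ after de Jong and van Straten}

We recall here the constructions of \cite{JS98}, with the terminology of \cite{NPP10b}.

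\subsection{Decorated germs}\label{decorated}

Let $C=C_1\cup\dots\cup C_r$ be a reduced plane curve germ with numbered branches, represented in a closed Milnor ball $B\subset\C^2$. A \emph{decoration} $l=(l_1,\dots,l_r)$ prescribes a sequence of blow-ups $\tilde B_0\to B$ at infinitely near points of $C$, by requiring that the multiplicities of $C_i$ at the centers add up to $l_i$. The decorated germ $(C,l)$ is \emph{standard} if, on every branch, this sequence goes at least one step beyond the minimal embedded resolution of $C$. All decorated germs below are standard.

The strict transform $\tilde C_i$ is then a smooth disc. It meets the exceptional divisor at one point, transversally, on a $(-1)$-curve $E_i$. The curves $E_1,\dots,E_r$ are pairwise disjoint. The other exceptional curves form a connected divisor $E$, and $E_i$ meets $E$ at one point, transversally, on a component which we call $F_i$.

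Contracting $E$ to a point $o$ gives a normal surface $Z_0$. Its germ at $o$ is the sandwiched singularity $X(C,l)$. This singularity is rational, and $E$ is the exceptional divisor of its minimal resolution. We use for it the notations $N$, $M$, $Q$ of subsection \ref{boundary}.

Two decorated germs are \emph{topologically equivalent} if a homeomorphism of Milnor balls matches their numbered branches and they have the same $l$. The topological type of a plane curve determines the combinatorics of its embedded resolution. Hence equivalent germs have the same matrix $Q$ and the same vertices $F_1,\dots,F_r$.

\subsection{Picture deformations and the associated smoothings}

View $l$ as a divisor on the normalization of $C$, of degree $l_i$ at the origin of the $i$-th branch. A \emph{picture deformation} $(C_S,l_S)$ over a small disc $S$ consists of a $\delta$-constant deformation of $C$ and a flat deformation of $l$, subject to the following condition. For $s\neq0$, the curve $C_s$ has only ordinary multiple points, and $l_s$ is reduced and contains their preimages.

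For a small $s\neq 0$, write $C_s\cap B=D_1\cup\dots\cup D_r$, and let $P_1,\dots,P_n\in B$ be the distinct images of the points of $l_s$.

\begin{definition}
The \emph{incidence matrix} of $(C_S,l_S)$ is the $r\times n$ matrix whose entry $m_{ij}$ is the multiplicity of $D_i$ at $P_j$.
\end{definition}

Its columns are non-negative and non-zero, and they have no preferred order. Let $\tilde B\to B$ be the blow-up of $P_1,\dots,P_n$. The strict transforms $\tilde D_i\subset\tilde B$ are disjoint smooth discs.

\begin{theorem}[de Jong and van Straten {\cite[Sections 2--4]{JS98}}]\label{family}
A picture deformation gives rise to a proper modification $\mathcal Z\to B\times S$, flat over $S$ and an isomorphism near $\partial B\times S$, such that:
\begin{enumerate}
\item the fiber over $0$ is $Z_0$, and the fiber over $s\neq0$ is $\tilde B$;
\item for each $i$, the discs $\tilde C_i$ and $\tilde D_i$ are the fibers of a smooth family of discs over $S$.
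\end{enumerate}
The germ of $\mathcal Z\to S$ at $o$ is the smoothing of $X(C,l)$ associated with $(C_S,l_S)$.
\end{theorem}

This is the family of \cite[(4.4)]{JS98}, with the discs left in the fibers instead of being removed; compare \cite[Section 3]{PaS22}. Let us indicate how the two formulations match. The family of \cite{JS98} is the normalization of a hypersurface $zh_S=g_S$ in $B\times\C\times S$. Here $h_S$ defines $C_S$, and the order of $g_s$ at each $P_j$ is at least that of $h_s$. One obtains $\mathcal Z$ by allowing $z=\infty$. For small $w=1/z$, the curves $h_s=wg_s$ have constant $\delta$, by the condition on the orders and semicontinuity. They are therefore normalized simultaneously \cite{T80,CL06}, so what is added at $w=0$ is exactly the smooth family of discs in (2).

\section{From the homology of a Milnor fiber to the incidence matrix}

This section contains the proof. We fix a picture deformation of a standard decorated germ $(C,l)$, and denote by $W$ the Milnor fiber of the associated smoothing, so that $\partial W=M$.

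\subsection{Markings and their homology classes}

\begin{definition}[{\cite[Section 4.1]{NPP10b}}]\label{marking}
The \emph{marking} of $M$ assigns to each $i\in\{1,\dots,r\}$ the piece of $F_i$. An orientation-preserving diffeomorphism $M\to M'$ of marked boundaries \emph{preserves the markings} if, after an isotopy, it respects the plumbing structures and sends the $i$-th marked piece to the $i$-th marked piece for every $i$.
\end{definition}

We attach to the marking the classes $f_i:=\partial F_i^*\in H_1(M)$ and the quadratic form
\begin{equation}\label{form}
q(v):=\sum_i v_i^2+\sum_{i,k}(Q^{-1})_{F_iF_k}\,v_iv_k,\qquad v\in\Z^r.
\end{equation}
The form $q$ depends only on the marked resolution graph. The classes $f_i$ are determined by the marking up to a common sign (compare \cite[Corollary 8.6]{PP07}):

\begin{lemma}\label{sign}
If $\varphi:M\to M'$ preserves the markings, there is $\varepsilon\in\{\pm1\}$ such that $\varphi_*f_i=\varepsilon f_i'$ for all $i$.
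\end{lemma}

\begin{proof}
We may assume that $\varphi$ respects the plumbing structures. Orient all fibers as boundaries of normal discs. On each piece $P$, the map $\varphi$ multiplies this orientation by a sign $\varepsilon_P$. Orient the torus between two adjacent pieces $P$ and $R$ as part of the boundary of $P$. On it, the intersection number of a fiber of $P$ with a fiber of $R$ is a universal sign, because all double points of $E$ have the same local model. As $\varphi$ preserves this number, $\varepsilon_P\varepsilon_R=1$. The graph is connected, so all the signs agree.
\end{proof}

\subsection{The exterior of the Milnor fiber}

Choose $N\subset\tilde B_0$ small enough to miss $\partial B$ and the discs $\tilde C_i$. Let $Y$ be the closure of its complement, so that $\tilde B_0=N\cup_M Y$.

\begin{lemma}\label{exterior}
There is an orientation-preserving identification $\tilde B=W\cup_M Y$, under which $\tilde D_i$ is the oriented disc $\tilde C_i\subset Y$.
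\end{lemma}

\begin{proof}
Remove from $\mathcal Z$ an open Milnor representative of the smoothing at $o$, and shrink $S$. Since $Z_0$ is smooth away from $o$, what remains is a proper submersion over $S$. So are its boundary and the families of discs. By Ehresmann's theorem they are trivial simultaneously. On the boundary of the removed part, such a trivialization is by definition the canonical identification $\partial W=M$.
\end{proof}

\begin{lemma}\label{outer}
For every $v\in\Z^r$ there is exactly one class $u\in H_2(Y,M)$ such that $u\cdot\tilde C_i=v_i$ for all $i$. It satisfies
$$\partial u=-\sum_i v_if_i,\qquad u^2=-q(v).$$
\end{lemma}

\begin{proof}
By excision and the vanishing of $H_1(N)$, we have $H_2(Y,M)=H_2(\tilde B_0)/H_2(N)$. The classes $(E_i)_Y$ are therefore a basis of this group. Since $E_i\cdot\tilde C_k$ is $1$ for $i=k$ and $0$ otherwise, the only solution is $u=y_Y$, where $y:=\sum_i v_iE_i$.

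We have $y^2=-\sum_i v_i^2$ and $y_N=\sum_i v_iF_i^*$. Lemma \ref{cut}, applied to $\tilde B_0$, gives $\partial u=-\partial y_N$ and $u^2=y^2-y_N^2$. By (\ref{dual}), these are the stated values.
\end{proof}

\subsection{Counting the columns}

\begin{theorem}\label{formula}
Let $v\in\Z^r$ have non-negative entries. The number of columns of the incidence matrix which are equal to $v$ is the cardinality of
$$A_v(W):=\Big\{a\in H_2(W,M)\ :\ \partial a=\sum_i v_if_i,\ \ a^2=q(v)-1\Big\}.$$
In particular, $W$ and the marking of its boundary determine the incidence matrix up to permutations of columns.
\end{theorem}

\begin{proof}
Apply Lemma \ref{cut} to $\tilde B=W\cup_M Y$. By Lemma \ref{outer}, the map $y\mapsto y_W$ is a bijection
$$\{y\in H_2(\tilde B)\ :\ y^2=-1,\ \ y\cdot\tilde D_i=v_i\ \text{ for all } i\}\longrightarrow A_v(W).$$
The exceptional curves $e_1,\dots,e_n$ over $P_1,\dots,P_n$ form an orthogonal basis of $H_2(\tilde B)$, with $e_j^2=-1$. So the classes of square $-1$ are the $\pm e_j$. As $e_j\cdot\tilde D_i=m_{ij}$, the class $e_j$ lies in the set on the left exactly when the $j$-th column is $v$. The class $-e_j$ never does, because that column has a positive entry. This proves the formula.

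For the last assertion, note that changing the sign of all the $f_i$ replaces $A_v(W)$ by $-A_v(W)$, which has the same cardinality.
\end{proof}

\begin{theorem}\label{distinct}
Let $W$ and $W'$ be the Milnor fibers given by picture deformations of two topologically equivalent standard decorated germs. Assume that no permutation of columns takes one incidence matrix to the other. Then:
\begin{enumerate}
\item there is no orientation-preserving homotopy equivalence of pairs $\varphi:(W,\partial W)\to(W',\partial W')$ such that $\varphi_*f_i=\varepsilon f_i'$ for all $i$, with a common sign $\varepsilon$;
\item there is no orientation-preserving diffeomorphism $W\to W'$ which preserves the markings of the boundaries.
\end{enumerate}
\end{theorem}

\begin{proof}
The two germs have the same form $q$. A map $\varphi$ as in (1) preserves intersection forms and commutes with $\partial$. Hence $\varepsilon\varphi_*$ is a bijection from $A_v(W)$ to $A_v(W')$ for every $v$. By Theorem \ref{formula}, the two matrices then have the same columns with the same multiplicities, contrary to the assumption. Assertion (2) follows from (1) and Lemma \ref{sign}.
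\end{proof}

\subsection{Consequences for Stein fillings}

The complex tangencies define on $M$ an unoriented contact structure $\xi$, of which every Milnor fiber is a Stein filling. By \cite{CNP06} and \cite{CP04}, every orientation-preserving diffeomorphism between boundaries of rational surface singularities is isotopic to a contactomorphism. We thus recover \cite[Theorem 4.4.1]{NPP10b}:

\begin{theorem}\label{stein}
Consider the picture deformations of all the decorated germs topologically equivalent to $(C,l)$. The number of their incidence matrices, up to permutations of columns, is a lower bound for the number of Stein fillings of $(M,\xi)$, up to diffeomorphisms which fix the boundary.
\end{theorem}

\begin{proof}
For each such germ, the identification of the marked graphs induces an orientation-preserving diffeomorphism $M'\to M$ which sends $f_i'$ to $f_i$. Isotope it to a contactomorphism. All the Milnor fibers then become Stein fillings of $(M,\xi)$, with the same classes $f_i$. A diffeomorphism between two of them which fixes $M$ preserves the orientation and these classes. By Theorem \ref{distinct} (1), their incidence matrices agree up to the order of the columns.
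\end{proof}

\subsection{An example}

Let $C$ be a union of three lines, with $l=(2,2,2)$. Then $E$ is a single $(-4)$-curve, and $f_1=f_2=f_3=:f$ generates $H_1(M)=\Z/4$. Writing $\sigma:=v_1+v_2+v_3$, we have
$$q(v)=v_1^2+v_2^2+v_3^2-\sigma^2/4\ \geq\ \sigma^2/12.$$
Since $W\subset\tilde B$, all squares in $H_2(W,M)$ are non-positive, so a column satisfies $q(v)\leq1$. Up to the order of the entries, this leaves $(1,0,0)$ and $(1,1,1)$, with $q=3/4$, and $(1,1,0)$, with $q=1$. The singularity has two well-known Milnor fibers.

The first is the disc bundle of Euler number $-4$ over the sphere. Its group $H_2(W,M)\simeq\Z$ has a generator $a$ with $\partial a=f$ and $a^2=-1/4$. Thus $A_v(W)=\{a\}$ for each of the three unit vectors, $A_{(1,1,1)}(W)=\{-a\}$, and the other sets are empty. This is the matrix of three concurrent lines with one further point on each.

The second is a rational homology ball, for which $H_2(W,M)\simeq\Z/2$ injects into $H_1(M)$. Its non-zero class has boundary $2f$ and square $0$. The columns are therefore $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, each taken once. This is the matrix of a triangle.

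\begin{thebibliography}{NPP 10b}

\bibitem[CNP 06]{CNP06} C. Caubel, A. N\'emethi, P. Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology \textbf{45} (2006), 673--689.

\bibitem[CP 04]{CP04} C. Caubel, P. Popescu-Pampu, \emph{On the contact boundaries of normal surface singularities}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 43--48.

\bibitem[CL 06]{CL06} H.-J. Chiang-Hsieh, J. Lipman, \emph{A numerical criterion for simultaneous normalization}, Duke Math. J. \textbf{133} (2006), 347--390.

\bibitem[JS 98]{JS98} T. de Jong, D. van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. \textbf{95} (1998), 451--522.

\bibitem[L 08]{L08} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem[LW 86]{LW86} E. Looijenga, J. Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology \textbf{25} (1986), 261--291.

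\bibitem[NPP 10a]{NPP10a} A. N\'emethi, P. Popescu-Pampu, \emph{On the Milnor fibres of cyclic quotient singularities}, Proc. Lond. Math. Soc. \textbf{101} (2010), 554--588.

\bibitem[NPP 10b]{NPP10b} A. N\'emethi, P. Popescu-Pampu, \emph{On the Milnor fibers of sandwiched singularities}, Int. Math. Res. Not. (2010), 1041--1061; arXiv:0906.2920.

\bibitem[N 81]{N81} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem[Ni 80]{Ni80} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[PaS 22]{PaS22} H. Park, D. Shin, \emph{Deformations of sandwiched surface singularities and the minimal model program}, arXiv:2205.11165.

\bibitem[PS 23]{PS23} O. Plamenevskaya, L. Starkston, \emph{Unexpected Stein fillings, rational surface singularities and plane curve arrangements}, Geom. Topol. \textbf{27} (2023), 1083--1202.

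\bibitem[PS 25]{PS25} O. Plamenevskaya, L. Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

\bibitem[PP 07]{PP07} P. Popescu-Pampu, \emph{The geometry of continued fractions and the topology of surface singularities}, Adv. Stud. Pure Math. \textbf{46} (2007), 119--195.

\bibitem[T 80]{T80} B. Teissier, \emph{R\'esolution simultan\'ee I}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\end{thebibliography}

\end{document}
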